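\documentclass[reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\bR}{\widehat{\mathbb R}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[On common points of two rational lemniscates]
      {On common points of two rational lemniscates:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Orevkov and Pakovich proved that, for non-constant rational functions $P_1$, $P_2$
of degrees $n_1$, $n_2$, the system $|P_1(z)|=|P_2(z)|=1$ has at most $2n_1n_2$
solutions unless $P_1$ and $P_2$ are quotients of finite Blaschke products in one
and the same rational function, and that this bound is attained.
We give a short proof of their theorem which uses no intersection theory and no
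notion of genus. The number $2n_1n_2$ appears in it as a bound for the degree of
a polynomial in one variable.
\end{abstract}

\maketitle

\section{Introduction}

Let $\T$ be the unit circle. With a non-constant rational function $P\in\C(z)$
one associates its \emph{lemniscate}
$$
      \cL_P=\{z\in\C:\ |P(z)|=1\}.
$$
The purpose of this note is to give an elementary proof of the following theorem of
Orevkov and Pakovich \cite[Theorem~1.1]{op}.

\begin{theorem}\label{main}
For $P_1,P_2\in\C(z)$ of degrees $n_1,n_2\ge1$, the conditions below are equivalent.
\begin{enumerate}
\item[{\rm(i)}]   $\#(\cL_{P_1}\cap\cL_{P_2})>2n_1n_2$.
\item[{\rm(ii)}]  $\#(\cL_{P_1}\cap\cL_{P_2})=\infty$.
\item[{\rm(iii)}] There are $W,B_1,B_2\in\C(z)$ such that $P_k=B_k\circ W$ and
                  $B_k(\T)\subset\T$ for $k=1,2$.
\end{enumerate}
Moreover, for all $n_1,n_2\ge1$ the equality $\#(\cL_{P_1}\cap\cL_{P_2})=2n_1n_2$
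holds for some $P_1$, $P_2$ of these degrees.
\end{theorem}

With $(n_1+n_2)^2$ in place of $2n_1n_2$, the equivalence had been obtained by
Pakovich and Shparlinski \cite{ps}. We know of two approaches to the sharp form, both
contained in \cite{op}. The first one derives (ii) from (i) by a real B\'ezout theorem,
which rests on intersection theory and the genus formula on $\C\mathbb P^1\times\C\mathbb P^1$.
It then finds a Jordan curve in $\cL_{P_1}\cap\cL_{P_2}$ and applies a theorem of
Cartwright \cite{c}. The second approach is shorter, and is outlined in \cite[\S2.3]{op}.
It adapts the method of \cite{ps}, where one studies the curve parametrized by $P_1$ and
$P_2$. It needs the B\'ezout theorem, a bound for the number of singular points, and
the theory of parametrizations of real curves of genus zero.

Our argument runs as follows. As in \cite{ps}, we replace $\T$ by the real line, so
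that the question concerns the points $z$ at which two rational functions $f$ and $g$
are both real. We take a real polynomial $H(x,y)$ of suitably bounded bidegree which
vanishes at the corresponding points $(f(z),g(z))$ and has the least possible degree
in $y$. If there are more than $2n_1n_2$ points $z$, then $H(f,g)$ has too many zeros
and vanishes identically. By minimality, $\partial H/\partial y$ is non-zero at one
of our points, and near this point $g$ is real wherever $f$ is
(Proposition~\ref{count}). Once there are infinitely many points, conjugating the formula
for a generator of the field $\C(f,g)$ yields (iii) (Proposition~\ref{factor}).
Apart from the vanishing criterion for the resultant and the openness of non-constant
holomorphic functions, the only result we quote is the classical L\"uroth theorem.

The main simplification is the proof of Proposition~\ref{count}. The device of
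differentiating a vanishing polynomial of least degree is borrowed from the polynomial
method in combinatorics, see for instance \cite{kss}, \cite{q}.
Proposition~\ref{factor} is known. It is deduced from Theorem~\ref{main} in
\cite[Theorem~2.1]{p}, and it is essentially the theorem on real reparametrization, which
Recio and Sendra \cite{rs1}, \cite{rs2} treated by elementary means, also arriving at
a line or a circle. The L\"uroth theorem was applied to functions sharing a level curve
by Stephenson and Sundberg \cite{ss} (see also \cite[Theorem~2.6]{l}). Our proof of
Proposition~\ref{factor} combines it with the classical observation that only lines and
circles have a rational Schwarz function \cite{d}. The example showing sharpness is an
explicit case of the construction in \cite{op}.

\section{Common points of lemniscates}

We set $\bR=\R\cup\{\infty\}$, and write $\overline F$ for the result of conjugating the
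coefficients of a polynomial or a rational function $F$. For non-constant $f,g\in\C(z)$, let
$$
      X(f,g)=\{z\in\C:\ f(z)\in\R,\ g(z)\in\R\}.
$$

\subsection{A consequence of the L\"uroth theorem}

The L\"uroth theorem (see e.g.\ \cite[\S10.2]{w}) says that every field $K$ with
$\C\subsetneq K\subset\C(z)$ has the form $K=\C(W)$ for some non-constant $W\in\C(z)$.

\begin{proposition}\label{factor}
If $X(f,g)$ is infinite, then $f=A\circ W$ and $g=B\circ W$ for some $W,A,B\in\C(z)$
such that $\overline A=A$ and $\overline B=B$.
\end{proposition}

\begin{proof}
By the L\"uroth theorem, $\C(f,g)=\C(W)$ for some $W$. This means that
$$
      f=A\circ W,\qquad g=B\circ W,\qquad W=\frac{U(f,g)}{V(f,g)},
$$
where $A,B\in\C(z)$, $U,V\in\C[x,y]$, and $V(f,g)\not\equiv0$. Remove from $X(f,g)$ the
finitely many zeros of $V(f,g)$, and let $E\subset\C$ be the image under $W$ of what is
left. The set $E$ is infinite. For $w\in E$ the numbers $A(w)$, $B(w)$ are real, so that
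conjugating the formula for $W$ gives
$$
      \overline w=\mu(w),\qquad\text{where}\quad
      \mu=\frac{\overline U(A,B)}{\overline V(A,B)}.
$$
The denominator does not vanish on $E$, so $\mu$ is a well-defined non-constant rational
function. The equality $\overline\mu(\mu(w))=\overline{\mu(w)}=w$ holds on $E$. Hence
$\overline\mu\circ\mu$ is the identity, and $\mu$ is a M\"obius transformation.

Since $\mu$ preserves cross-ratios and acts on $E$ as conjugation, any four distinct
points of $E$ have a real cross-ratio. Thus a M\"obius transformation $\lambda$ sending
three points of $E$ to $0,1,\infty$ maps $E$ into $\bR$. Replace $W$, $A$, $B$ by
$\lambda\circ W$, $A\circ\lambda^{-1}$, $B\circ\lambda^{-1}$. Now $A$ and $B$ are real at
infinitely many real points, whence $\overline A=A$ and $\overline B=B$.
\end{proof}

\subsection{A real relation of least degree}

\begin{proposition}\label{count}
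Let $f,g\in\C(z)$ have degrees $m,n\ge1$. If $X(f,g)$ has more than $2mn$ points, then
it is infinite.
\end{proposition}

\begin{proof}
Write $f=p/q$ and $g=r/s$ in lowest terms. Let $\cH$ be the set of all $H\in\R[x,y]$
such that
$$
      \deg_xH\le n,\qquad \deg_yH\le m,\qquad
      H(f(z),g(z))=0\quad\text{for all } z\in X(f,g).
$$

We first check that $\cH\ne\{0\}$. Let $D(x,y)$ be the resultant of
$$
      p(t)-xq(t)\qquad\text{and}\qquad r(t)-ys(t),
$$
regarded as polynomials in $t$ of degrees $m$ and $n$. This is a determinant with $n$ rows
linear in $x$ and $m$ rows linear in $y$. It vanishes exactly when the two polynomials
have a common root or both leading coefficients are zero. In particular $D\not\equiv0$:
one can choose $x$ so that the first polynomial has degree exactly $m$, and then $y$ so
that the second vanishes at no root of the first. For $z\in X(f,g)$, the common root
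$t=z$ shows that $D$ vanishes at the \emph{real} point $(f(z),g(z))$. So if
$D=D_1+iD_2$ with $D_1,D_2\in\R[x,y]$, then $D_1,D_2\in\cH$, and one of them is non-zero.

Now take a non-zero $H\in\cH$ of least degree in $y$. The function $q^ns^mH(f,g)$ is a
polynomial in $z$ of degree at most $2mn$, and it vanishes on $X(f,g)$. Therefore
\begin{equation}\label{rel}
      H(f,g)\equiv0.
\end{equation}
As $f$ is not constant, \eqref{rel} shows that $H$ depends on $y$. Thus
$H_y=\partial H/\partial y$ is non-zero, and by minimality it does not belong to $\cH$.
In other words, there is a point $a\in X(f,g)$ with
\begin{equation}\label{simple}
      H_y(f(a),g(a))\ne0.
\end{equation}

Define a polynomial $Q$ by $H(x,y)-H(x,y')=(y-y')\,Q(x,y,y')$, so that
$Q(x,y,y)=H_y(x,y)$. Since $g(a)$ is real, \eqref{simple} gives an open disk $\Delta\ni a$,
free of poles of $f$ and $g$, on which $Q\big(f(z),g(z),\overline{g(z)}\big)\ne0$.
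Suppose that $z\in\Delta$ and $f(z)\in\R$. By \eqref{rel}, $g(z)$ is a root of the real
polynomial $H(f(z),\,\cdot\,)$, and hence so is $\overline{g(z)}$. It follows that
$$
      \big(g(z)-\overline{g(z)}\big)\,Q\big(f(z),g(z),\overline{g(z)}\big)=0,
$$
that is, $g(z)\in\R$. Thus $X(f,g)$ contains $\Delta\cap f^{-1}(\R)$. The latter set is
infinite, because $f(\Delta)$ is open and contains the real number $f(a)$.
\end{proof}

Notice that a real relation \eqref{rel} would not suffice without \eqref{simple}. For
example, $f=(z-z^{-1})/2$ and $g=i(z+z^{-1})/2$ satisfy $f^2+g^2+1=0$, and $X(f,g)$ is empty.

\subsection{Proof of Theorem~\ref{main}}

Assume (i), and let $S$ be a set of $2n_1n_2+1$ common points of the lemniscates. Choose
a M\"obius transformation $\nu$ with $\nu(\T)=\bR$ whose pole lies outside the finite set
$P_1(S)\cup P_2(S)$. Then $S\subset X(\nu\circ P_1,\nu\circ P_2)$. By
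Propositions~\ref{count} and~\ref{factor}, we have $\nu\circ P_k=A_k\circ W$, $k=1,2$,
for some rational functions $W$ and $A_k=\overline A_k$. Hence
$$
      P_k=(\nu^{-1}\circ A_k\circ\nu)\circ(\nu\circ W),\qquad k=1,2.
$$
Since $A_k(\bR)\subset\bR$, the first factor maps $\T$ into $\T$. This proves
(i)~$\Rightarrow$~(iii).

If (iii) holds, then $W$ is non-constant, so $\cL_W$ is infinite, and
$\cL_W\subset\cL_{P_k}$ for $k=1,2$. Thus (iii)~$\Rightarrow$~(ii). The implication
(ii)~$\Rightarrow$~(i) is trivial.

It remains to show that the bound is attained. Put
$$
      T(z)=\frac{z-1}{z+1},\qquad P_1(z)=T(z^{n_1}),\qquad P_2(z)=T\big(T(z)^{n_2}\big).
$$
We have $|T(u)|=1$ if and only if $u\in i\R\cup\{\infty\}$. Hence $\cL_{P_1}$ consists of
$n_1$ lines through $0$, none of which is the real axis. Since $T$ preserves $\bR$ and
sends $-1,1$ to $0,\infty$, it follows in the same way that $\cL_{P_2}$ consists of $n_2$
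circles through $\pm1$. The origin lies inside each circle, so each line meets each
circle exactly twice. All these points are distinct, because two lines share only the
point $0$, which is on no circle, and two circles share only the points $\pm1$, which are
on no line. Therefore $\#(\cL_{P_1}\cap\cL_{P_2})=2n_1n_2$. \qed

\medskip

Let us compare this proof with the shorter of the two approaches in \cite{op}, which is
the closest to it. There, following \cite{ps}, one passes to a proper parametrization of the
irreducible curve $\cC$ traced by $(f,g)$ and computes the bidegree of $\cC$. One then
shows by the bihomogeneous B\'ezout theorem that $\cC$ is defined over $\R$, finds a smooth
real point by bounding the number of singular points, and quotes the theorem that a real
curve of genus zero with such a point has a real parametrization. In addition, one has to
pass from counting points of $\cC$ to counting values of $z$, several of which may give
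the same singular point. In Proposition~\ref{count} the values of $z$ are counted directly,
as roots of one polynomial. The relation $H$ is real by construction, the smooth point
comes from the choice of $H$, and neither properness nor irreducibility has to be
considered.

\end{document}
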